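\documentclass[pra,aps,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Time-optimal tomography of a mechanical oscillator\\ from the mean spin of an ultracold-atom meter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean spin of a spinor Bose-Einstein condensate (BEC) coupled to a magnetic cantilever has been proposed as a flag for some of the coherences of the mechanical state. We show that one added spin flip turns the same observable into a complete and stable record of the mechanical density matrix. A half swap between the two systems, followed by a superradiant burst, imprints the distribution of any chosen quadrature on the average Faraday signal with no added vacuum noise. We invert this relation in closed form. For $N$ unentangled atoms with single-atom coupling $g$, a run lasts $[\ln N+O(1)]/(g\sqrt{2N})$, against a time of order $1/g$ for single-spin tomography. The tolerated thermal decoherence rate grows as $g\sqrt N$, and the tolerated detector noise as $N$. A rigorous error bound covers back-action, counter-rotating terms and damping. We also prove that the duration is optimal, leading constant included, among all schemes that read, to a fixed accuracy, the mean spin per atom of initially unentangled atoms driven by uniform fields.
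\end{abstract}

\maketitle

Mechanical resonators can now be prepared in Fock states and in superpositions of coherent states~\cite{fock,cat}. Verifying such a state requires a meter that acts before thermal noise has erased it. Ultracold atoms are attractive meters because they are well isolated and can be coupled to a cantilever through a magnetic tip~\cite{tip,steinke}. The coupling $g$ of each atom, however, is weak.

Lo Gullo, Busch, Palma and Paternostro~\cite{source} proposed to monitor the mean transverse spin $\mean{\hat L_x(t)}$ of a spinor BEC by Faraday rotation, and argued that its modulation reveals coherence between phonon-number states. Their signal does not reconstruct the state, and it misses superpositions of levels of equal parity, such as squeezed vacua and even cat states. Their calculation also factorizes the propagator into a free mechanical part and a spin part, which leaves out the back-action, and it does not include noise.

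Two routes to full reconstruction with spins are known. In the first, the mean value of one controlled spin gives the characteristic function of the oscillator~\cite{vogel,singh,tufarelli,home}. This takes a time of order $1/g$, so the thermal decoherence rate must be small compared with $g$. In the second, the state is swapped into $N$ atoms at the collective rate $g\sqrt N$~\cite{tip,swap} and then measured there~\cite{usami}. This is fast, but the mean transverse spin then carries only the mean mechanical amplitude. The rest must be extracted from single-shot statistics at the level of the projection noise. An inverted ensemble can amplify a small spin rotation above a large detector noise~\cite{clerk}, but it does so in a phase-preserving way and therefore adds vacuum noise~\cite{caves}.

Here we obtain complete tomography from the mean value $\mean{\hat L_x}$ alone, at the collective rate. A run is shorter than in the first route by a factor of order $\sqrt N/\ln N$. The detector need not resolve the projection noise, and the number of runs is polynomial in the number of occupied phonon levels. We then prove that no sequence of uniform fields can remove the logarithm or reduce its prefactor.

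Several ingredients come from earlier work. The pendulum-like pulse of an inverted spin coupled to one mode is classical material~\cite{bonifacio,babelon}, as is the description of superradiance by trajectories with random initial data~\cite{haake}. It is also standard that a balanced beam splitter converts two-mode squeezing into two single-mode squeezers. The closest idea to our readout appears in Refs.~\cite{choi,gu}, where the bias of a saturating optical parametric oscillator is scanned to extract its initial Husimi distribution from macroscopic outcomes. To our knowledge, the protocol below, its stable inversion and the matching speed limit for coherences of every order are new.

The paper proceeds as follows. Section~\ref{setup} introduces the model and maps it, with a controlled error, onto a classical top. In Sec.~\ref{probe} we derive the signal, invert it and count the runs that a reconstruction needs. Section~\ref{limit} establishes the speed limit, and Sec.~\ref{conc} summarizes the results and their limitations.

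\section{The model and its phase-space form}
\label{setup}

\subsection{Hamiltonian and noise}

We use the single-mode Hamiltonian of Ref.~\cite{source} for an $F=1$ condensate and one mechanical mode of frequency $\omega$. With $\hbar=1$ it reads
\begin{equation}
\label{H}
\hat H=\omega\,\hat b^\dagger\hat b+{\bf B}(t)\cdot\hat{\bf L}+g(\hat b+\hat b^\dagger)\hat L_x,
\qquad
\hat{\bf L}=\sum_{j,k=0,\pm1}\hat a_j^\dagger\,{\bf F}_{jk}\,\hat a_k .
\end{equation}
Here ${\bf F}$ is the vector of spin-1 matrices and ${\bf B}$ is a uniform field in frequency units. We allow ${\bf B}$ to contain instantaneous rotations. The collisional energy is a function of the atom number $\hat N$ and of $\hat{\bf L}^2$. It commutes with $\hat H$ and $\hat{\bf L}$, so it does not affect $\mean{\hat{\bf L}}$ and has been dropped. The cantilever is in contact with a thermal bath,
\begin{equation}
\label{master}
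\dot\rho=-i[\hat H,\rho]+\gamma(n_{\rm th}+1)\mathcal D[\hat b]\rho+\gamma n_{\rm th}\mathcal D[\hat b^\dagger]\rho ,
\end{equation}
where $\mathcal D[\hat c]\rho=\hat c\rho\hat c^\dagger-\{\hat c^\dagger\hat c,\rho\}/2$. For a mean atom number $N\ge2$ we define
\begin{equation}
\label{params}
\lambda=g\sqrt{N/2},\qquad
\Gamma=\gamma(n_{\rm th}+\tfrac12),\qquad
h=N^{-1/2},\qquad
\eta=h+\frac{\lambda}{\omega}+\frac{\gamma}{\lambda}.
\end{equation}
Thus $\lambda$ is the collective coupling, $\Gamma$ is the thermal decoherence rate, and $\eta$ will be the small parameter. We assume $\Gamma\le\lambda$ throughout. The symbols $C$, $c$ and $p$ denote positive absolute constants that may change from line to line, and a subscript indicates any further dependence.

The cantilever starts in an unknown state $\varrho$, uncorrelated with the atoms. We assume that all moments of its phonon number are finite, and we write $W(\beta)$ for its Wigner function. Until Sec.~\ref{limit}, the condensate starts in the coherent state of amplitude $\sqrt N$ of the mode $\hat a_{-1}$. It is therefore fully polarized, with a Poissonian atom number.

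\subsection{Mapping into a classical top}

Let $a\in\mathbb C^3$ and $\beta\in\mathbb C$ be the phase-space variables of the atoms and the cantilever. We set ${\bf m}=a^*{\bf F}a/N$ and $v=\sqrt2\,h\beta$. Since ${\bf F}$ is traceless, ${\bf m}$ is the Weyl symbol of $\hat{\bf L}/N$. The classical counterpart of Eq.~\eqref{master} conserves $|a|$ and gives closed equations for $X=({\bf m},v)$,
\begin{equation}
\label{top}
\dot{\bf m}=({\bf B}+2\lambda\re v\;{\bf e}_x)\times{\bf m},\qquad
dv=-\big[(i\omega+\gamma/2)v+2i\lambda m_x\big]dt+d\xi .
\end{equation}
The noise $\xi$ is an isotropic complex Brownian motion with $\E|d\xi|^2=2h^2\Gamma\,dt$.

Call $\mathcal F$ the drift in Eq.~\eqref{top}. For two points with $X-X'=(\delta{\bf m},\delta v)$, the Euclidean scalar product in $\mathbb R^5$ satisfies
\begin{equation}
\label{lip}
\begin{aligned}
(X-X')\cdot[\mathcal F(X)-\mathcal F(X')]
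&=2\lambda\big[\re\delta v\;({\bf e}_x\times{\bf m})\cdot\delta{\bf m}-\im\delta v\;\delta m_x\big]-\tfrac{\gamma}{2}|\delta v|^2\\
&\le\lambda\max(1,|{\bf m}|)\,|X-X'|^2 .
\end{aligned}
\end{equation}
The inequality uses the orthogonality of ${\bf e}_x$ and ${\bf e}_x\times{\bf m}$. Hence trajectories with $|{\bf m}|\le1$ and the same noise separate at a rate of at most $\lambda$.

We now bound the difference between the quantum and classical evolutions at a readout time $T$. The method is that of long-time Egorov theorems~\cite{egorov}. We rely on the Calder\'on-Vaillancourt theorem~\cite{zworski}: for a fixed number of modes, the Weyl quantization of a smooth function $f$ obeys
\begin{equation}
\label{CV}
\|\Op f\|\le C\max_{j\le p}\,\sup|\partial^jf| ,
\end{equation}
where $\partial^j$ runs over the phase-space derivatives of order $j$.

Put $\mathcal N=|a|^2-N$ and $\mathcal N_0=N/(1+\lambda T)$. Let $\Theta=\theta(\mathcal N/\mathcal N_0)$, where $\theta$ is a fixed smooth function with values in $[0,1]$ that equals $1$ below $1$ and $0$ above $2$. We define
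\begin{equation}
f_t(a,\beta)=\Theta\;\E\big[m_x(T)\,\big|\,(a,\beta)\text{ at time }t\big],\qquad G=1+he^{\lambda T}.
\end{equation}
On the support of $\Theta$ we have $|{\bf m}|\le\bar m=1+2/(1+\lambda T)$, and $e^{\bar m\lambda t}\le e^2e^{\lambda t}$ for $t\le T$.

Fix a noise path and let $J_j$ be the $j$th derivative of the flow with respect to its initial point. Equation~\eqref{lip} gives $|J_1|\le Ce^{\lambda T}$. The drift is quadratic, with second derivatives of order $\lambda$, so
$d|J_j|/dt\le\bar m\lambda|J_j|+C_j\lambda\sum_{0<i<j}|J_i||J_{j-i}|$.
Induction then gives $|J_j|\le C_je^{j\lambda T}$. The $j$th derivatives of the map $(a,\beta)\mapsto X$ are at most $C_jh^j$ on the support of $\Theta$, and those of $\Theta$ are at most $C_j[h(1+\lambda T)]^j$. By the chain rule,
\begin{equation}
\label{symbol}
|\partial^jf_t|\le C_jG^j .
\end{equation}

The Hamiltonian is cubic and the jump operators are linear, so the Moyal expansion of Eq.~\eqref{master} terminates. Acting on symbols, the quantum generator is the classical one plus
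\begin{equation}
\mathcal R=\frac g4\,\frac{\partial}{\partial\im\beta}\sum_{j,k}(F_x)_{jk}\frac{\partial^2}{\partial a_j\,\partial a_k^*}.
\end{equation}
Instantaneous rotations act on symbols exactly as they do classically. Since $f_t$ solves the classical backward equation, $\frac{d}{dt}\Tr[\rho(t)\Op f_t]=\Tr[\rho(t)\Op(\mathcal Rf_t)]$. These manipulations are legitimate because all moments of $\rho(t)$ stay finite. By Eqs.~\eqref{CV} and \eqref{symbol}, the total change of $\Tr[\rho(t)\Op f_t]$ is at most $CgTG^p$, where $gT=\sqrt2\,h\lambda T$.

It remains to remove the cutoff at the final time. Write $m_x-f_T=\mathcal N\psi$ with $\psi=(1-\Theta)m_x/\mathcal N$. On the support of $\psi$ we have $\mathcal N\ge\mathcal N_0$, which gives $|\partial^j\psi|\le C_jG^j/\mathcal N_0$. The Weyl product rule reads
\begin{equation}
\Op(\mathcal N\psi)=\tfrac12\big\{\hat N-N+\tfrac32,\;\Op\psi\big\}+\tfrac14\Op\Big(\sum_j\partial_{a_j}\partial_{a_j^*}\psi\Big).
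\end{equation}
The atom number is conserved and has variance $N$, so the expectation value of this operator is at most $CG^p\sqrt N/\mathcal N_0$ in modulus. Collecting the two errors, we obtain
\begin{equation}
\label{egorov}
\left|\frac{\mean{\hat L_x(T)}}{N}-\int d^2\beta\;W(\beta)\,\E\big[\Theta\,m_x(T)\big]\right|\le Ch(1+\lambda T)G^p .
\end{equation}
The average now runs over $\xi$ and over the initial amplitude $a=\sqrt N\,e_{-1}+\zeta$. The components of $\zeta$ are independent complex Gaussians with $\E|\zeta_j|^2=1/2$. Nothing here requires $W$ to be positive.

\section{Reconstructing the mechanical state}
\label{probe}

\subsection{Dynamics}

The protocol has three steps, all in the resonant static field ${\bf B}=\omega{\bf e}_z$.
\begin{enumerate}
\item[(i)] The system evolves freely until $t_1=\pi/(4\lambda)$, half the time of a state swap.
\item[(ii)] The spins are rotated by the angle $\pi-x_0\sqrt{2/N}$ about the horizontal axis of azimuth $\omega t_1+\varphi$.
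\item[(iii)] The system evolves freely again, and $\hat L_x$ is measured at a time $T>t_1$.
\end{enumerate}
We will see that the phase $\varphi$ of the pulse selects the quadrature $\hat x_\varphi=(\hat be^{i\varphi}+\hat b^\dagger e^{-i\varphi})/\sqrt2$, while its area selects the point $x_0$ at which the distribution of $\hat x_\varphi$ is probed. The readout time enters through the gain
\begin{equation}
\label{gain}
s=\frac{e^{\lambda(T-t_1)}}{\sqrt{32N}} .
\end{equation}

We pass to the time $\tau=\lambda t$ and the rotating variables $u=-ie^{-i\omega t}v^*$ and $\mu=e^{-i\omega t}(m_x+im_y)$. This change preserves lengths and the law of the noise. Equation~\eqref{top} becomes
\begin{equation}
\label{rot}
du=\Big(\mu+\mu^*e^{-2i\omega t}-\frac{\gamma}{2\lambda}u\Big)d\tau+d\xi,\qquad
\frac{d\mu}{d\tau}=m_zU,\qquad
\frac{dm_z}{d\tau}=-\re(\mu^*U),
\end{equation}
with $U=u-u^*e^{-2i\omega t}$. From now on $X=(u,\mu,m_z)$. We split the drift into its resonant part $\mathcal F_0$, its oscillating part $\mathcal F_1$ and the damping. We first solve an idealized problem and then bound its distance from Eq.~\eqref{rot}.

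Let $X_{\rm lin}$ be the deviation from the relevant pole of the Bloch sphere that results from linearizing the initial data, the pulse and $\mathcal F_0$, with the noise kept. Initially $u_0=-i\sqrt2\,h\beta^*$ and $\mu_0=\sqrt2\,h\zeta_0^*$. Near the south pole, and leaving the noise aside for a moment, $u'=\mu$ and $\mu'=-u$. At $\tau_1=\pi/4$ this gives $u=(u_0+\mu_0)/\sqrt2$ and $\mu=(\mu_0-u_0)/\sqrt2$. The pulse sends $\mu$ to $e^{2i\varphi}\mu^*+i\sqrt2\,hx_0e^{i\varphi}$, so that just after it
\begin{equation}
\label{seed}
u+\mu=-i\sqrt2\,he^{i\varphi}\Big[\sqrt2\re(\beta e^{i\varphi})-x_0+i\sqrt2\re(\zeta_0e^{i\varphi})\Big].
\end{equation}
Near the north pole $d(u\pm\mu)=\pm(u\pm\mu)d\tau+d\xi$, so $u+\mu$ is the amplitude that grows. Equation~\eqref{seed} shows the purpose of the half swap. The mechanical quadrature and the atomic vacuum noise lie along orthogonal directions of the growing amplitude.

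We restore the noise and define
\begin{equation}
\label{w}
w(\tau)=\frac{e^{\tau-\tau_1}}{8}\Big[(u+\mu)_{\rm lin}(\tau_1^+)+\int_{\tau_1}^\infty e^{\tau_1-\tau'}d\xi(\tau')\Big],
\qquad
w(\lambda T)=-ie^{i\varphi}s\,(x-x_0+iy).
\end{equation}
The second equation defines the real variables $x$ and $y$. In their units, each real component of a kick $d\xi$ has variance $\Gamma d\tau/(2\lambda)$. A kick received a time $\tau'$ before the pulse enters $x$ with weight $\cos\tau'+\sin\tau'$ and $y$ with weight $\cos\tau'-\sin\tau'$. A kick received a time $\tau'$ after the pulse enters with weight $e^{-\tau'}$. Integrating the squared weights shows that $x$ equals $\sqrt2\re(\beta e^{i\varphi})$ plus a centered Gaussian of variance $\sigma_x^2$, and that $y$ is an independent centered Gaussian of variance $\sigma_y^2$, with
\begin{equation}
\label{var}
\sigma_x^2=\Big(1+\frac\pi4\Big)\frac{\Gamma}{2\lambda},\qquad
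\sigma_y^2=\frac12+\frac{\pi\Gamma}{8\lambda}.
\end{equation}

The growth saturates along the pendulum separatrix~\cite{bonifacio,babelon}. Substitution shows that, for $w\propto e^\tau$,
\begin{equation}
\label{sep}
\Sigma(w)=\left(\frac{4w}{1+|w|^2},\;\frac{4w(1-|w|^2)}{(1+|w|^2)^2},\;1-\frac{8|w|^2}{(1+|w|^2)^2}\right)
\end{equation}
solves $\Sigma'=\mathcal F_0(\Sigma)$ exactly. We evaluate $m_x=\re(e^{i\omega T}\mu)$ on this solution and average it. The part that is odd in $y$ drops out, and the integral of $W$ over the unobserved quadrature is the probability distribution of $\hat x_\varphi$. The result is $S_\varphi(x_0)\sin(\omega T+\varphi)$, with
\begin{equation}
\label{S}
S_\varphi(x_0)=\E\,\kappa\big(s(x-x_0),\,sy\big),\qquad
\kappa(x,y)=\frac{4x(1-x^2-y^2)}{(1+x^2+y^2)^2}.
\end{equation}
Here $x$ is distributed as the outcome of an ideal measurement of $\hat x_\varphi$ on $\varrho$, plus Gaussian noise of variance $\sigma_x^2$. The kernel obeys $|\kappa(x,y)|\le\min(1,4/|x|)$.

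We now bound what has been neglected. Fix $\beta$ and put $K=1+|\beta|+|x_0|$. We may assume $\eta\le1$, since the final bound is trivial otherwise. Before the pulse we set $w=0$, $\Sigma=(0,0,-1)$ and $r=X_{\rm lin}$. After it we set $r=X_{\rm lin}-(4w,4w,0)$. In both stages $Y=\Sigma+r$ is our approximation to $X$, and $dr=Ar\,d\tau+d\xi$, where $A$ is the derivative of $\mathcal F_0$ at the pole.

The remainder $r$ does not grow. After the pulse its $m_z$ component is constant, its $u-\mu$ component is damped, and its $u+\mu$ component is $-\int_\tau^\infty e^{\tau-\tau'}d\xi$. With norms taken over $\zeta$ and $\xi$, we have
\begin{equation}
\label{rw}
\|r(\tau)\|_{L^4}\le CKh,\qquad\|w(\tau)\|_{L^4}\le CKhe^\tau .
\end{equation}
The noise is additive, so the comparison below is made path by path, and it does not matter that $w$ depends on later noise.

Let $Z$ be the integral of the residual $\mathcal F(Y)-\mathcal F_0(\Sigma)-Ar$ from the start of the current stage, where $\mathcal F$ is the full drift of Eq.~\eqref{rot}. The drift is quadratic and $\Sigma$ lies within $C\min(1,|w|)$ of the pole. The residual therefore equals
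\begin{equation}
\label{res}
\mathcal F_1(\Sigma)+A_1r+O\big(|w||r|+|r|^2\big)+O\big(\tfrac\gamma\lambda(|w|+|r|)\big),
\end{equation}
where $A_1$ is the derivative of $\mathcal F_1$ at the pole. The first two terms are multiples of $e^{\pm2i\omega t}$, and an integration by parts gains a factor $\lambda/\omega$. In the first, the amplitude and its $\tau$ derivative are $O(|w|)$. In the second, the equation for $r$ produces terms of order $|r|$ and a Wiener integral of norm at most $Ch\sqrt\tau$. Equation~\eqref{rw} then yields
\begin{equation}
\label{Z}
\|Z(\tau)\|_{L^2}\le CK^2\eta\,he^\tau .
\end{equation}

The difference $\mathcal E=X-Y-Z$ obeys the noise-free equation $\mathcal E'=\mathcal F(X)-\mathcal F(Y)$. We add and subtract $\mathcal F(Y+Z)$ and apply Eq.~\eqref{lip}, which is unchanged by the rotation of the frame. On the support of $\Theta$ this gives
\begin{equation}
\frac{d|\mathcal E|}{d\tau}\le\bar m\,|\mathcal E|+C(1+|r|+|Z|)\,|Z| .
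\end{equation}
The exact pulse is an isometry. Linearizing it, linearizing the initial data, and replacing $(4w,4w,1)$ by $\Sigma(w)$ at $\tau_1$ each add an error of mean $O(K^2h^2)$. Since $he^{\lambda T}$ is a constant multiple of $s$, Gronwall's inequality and Eq.~\eqref{Z} give, at the readout time,
\[
\E\big[\Theta\,|X-Y|\big]\le CK^4\eta\,(1+\lambda T)(1+s)^2 .
\]
Dropping $r$ costs $CKh$, and dropping $\Theta$ costs $\E(1-\Theta)\le\E|\mathcal N|/\mathcal N_0\le Ch(1+\lambda T)$. Inserting these estimates in Eq.~\eqref{egorov}, we reach our first result. For all $\varphi$, $x_0$ and $T>t_1$,
\begin{equation}
\label{main}
\boxed{\;
\left|\frac{\mean{\hat L_x(T)}}{N}-S_\varphi(x_0)\sin(\omega T+\varphi)\right|
\le C\eta\,(1+\lambda T)(1+s)^p\int d^2\beta\,(1+|\beta|+|x_0|)^4\,|W(\beta)| .\;}
\end{equation}
The mean spin oscillates at the Larmor frequency with the macroscopic envelope $NS_\varphi(x_0)$. At fixed gain the error is $O(\eta\ln N)$, so it vanishes for large $N$ in the regime $\gamma\ln N\ll\lambda\ll\omega/\ln N$. The thermal diffusion is contained in $S_\varphi$ and has not been treated as a small correction.

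\subsection{Inversion of the signal}

The state is determined by its characteristic function $\chi(k,\varphi)=\Tr[\varrho\,e^{ik\hat x_\varphi}]$. Since Eq.~\eqref{S} is a convolution, we take its Fourier transform in the $L^2$ sense. With $z=\sqrt{1+y^2}$ the kernel is $\kappa=8x/(x^2+z^2)^2-4x/(x^2+z^2)$, and the residue theorem gives
\begin{equation}
\int dx\;e^{-ikx}\kappa(x,y)=4\pi i\operatorname{sgn}(k)\Big(1-\frac{|k|}{z}\Big)e^{-z|k|}.
\end{equation}
Rescaling by $s$ and averaging over $y$, we find for $0<|k|<s$
\begin{equation}
\label{inv}
\boxed{\;\chi(k,\varphi)=\frac{s\,e^{\sigma_x^2k^2/2}}{4\pi i\operatorname{sgn}(k)\,\Phi_s(k)}\int dx_0\;e^{ikx_0}S_\varphi(x_0),\;}
\end{equation}
where the response function is
\begin{equation}
\Phi_s(k)=\E\left[\Big(1-\frac{|k|}{s\sqrt{1+s^2y^2}}\Big)\exp\Big(-\frac{|k|}{s}\sqrt{1+s^2y^2}\Big)\right].
\end{equation}
This function is positive for $|k|<s$. As the gain can be chosen freely, the envelopes determine every state $\varrho$. Moreover, $1\le\sqrt{1+s^2y^2}\le1+s|y|$ and $1/2\le\sigma_y^2\le1$ imply
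\begin{equation}
\label{Phi}
\Phi_s(k)\ge\frac{1}{2\sqrt e}\,\E\,e^{-|k||y|}\ge\frac{c}{1+|k|}\qquad\text{for }|k|\le s/2 .
\end{equation}
The quantum noise of the atoms thus attenuates fine structure only by a power of $k$.

As an example, take the even cat state $\propto\ket{\alpha}+\ket{-\alpha}$ with real $\alpha\gg1$, which the signal of Ref.~\cite{source} misses. Its coherence appears in $\chi(k,\pi/2)$ as peaks of height close to $1/2$ at $k=\pm2\sqrt2\,\alpha$. For $s=2|k|$ these peaks enter the transform of the envelope with a weight of at least
\begin{equation}
\frac{c}{\alpha^2}\exp\Big[-\Big(2+\frac\pi2\Big)\frac{\alpha^2\Gamma}{\lambda}\Big].
\end{equation}
Without the half swap, $\sigma_x^2$ would contain a vacuum contribution $1/2$, and the weight would carry a further factor $e^{-2\alpha^2}$. The thermal exponent involves $\Gamma/\lambda$ and no factor $\ln N$, because noise that arrives late is negligible next to the amplified signal.

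\subsection{Detection scheme}

Each run ends with one Faraday measurement of $\hat L_x$. We allow the detector to add independent zero-mean noise of variance $\sigma_{\rm det}^2$, whose distribution need not be known. Let us count the runs required for a state supported on the lowest $d$ phonon levels, with projector $\Pi$. We choose $s=24\sqrt d$ and assume $\Gamma\le\lambda/s^2$.

Let $D$ be the difference of two such states, and let $\chi_D$ and $S_D$ be the corresponding differences of characteristic functions and envelopes. The trace and Hilbert-Schmidt norms obey $\|D\|_1\le\sqrt d\,\|D\|_2$ and
\begin{equation}
\label{planch}
\|D\|_2^2=\frac1{2\pi}\int_0^\pi d\varphi\int dk\;|k|\,|\chi_D(k,\varphi)|^2 .
\end{equation}
The operator $\hat b$ preserves the range of $\Pi$ and has norm at most $\sqrt d$ there. Normal ordering then gives
\begin{equation}
\label{tail}
\|\Pi e^{ik\hat x_\varphi}\Pi\|\le e^{-k^2/4+\sqrt{2d}\,|k|}\le e^{-k^2/8}\qquad\text{for }|k|\ge s/2 .
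\end{equation}
The region $|k|>s/2$ therefore contributes at most $2de^{-36d}\|D\|_2^2$ to Eq.~\eqref{planch}, which is less than half of the total. In the remaining region, Eqs.~\eqref{inv} and \eqref{Phi} bound $|\chi_D|$ by $Cd$ times the modulus of the transform of $S_D$. By Plancherel's theorem,
\begin{equation}
\label{L2}
\|D\|_2^2\le Cd^{5/2}\sup_\varphi\int dx_0\;|S_D|^2 .
\end{equation}

Only a finite window of pulse areas is needed. For any state in the range of $\Pi$, Chebyshev's inequality bounds the probability of $|x|>|x_0|/2$ by $Cd/x_0^2$. The decay of $\kappa$ then gives $|S_D|\le C\|D\|_1[d/x_0^2+1/(s|x_0|)]$. For $R\ge d^{3/2}$, the region $|x_0|>R$ thus contributes at most $C\|D\|_2^2/R$ to the integral in Eq.~\eqref{L2}. This is absorbed by the left side if $R$ is a large enough multiple of $d^{5/2}$, and we obtain
\begin{equation}
\label{stable}
\|D\|_1\le Cd^3\sup_{\varphi,\;|x_0|\le R}|S_D| .
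\end{equation}
Furthermore, $|\partial_{x_0}S_D|\le Cs\|D\|_1$ and $|\partial_\varphi S_D|\le\|[\hat b^\dagger\hat b,D]\|_1\le2d\|D\|_1$. Hence Eq.~\eqref{stable} remains true, with twice the constant, when the supremum is taken over a grid of spacing $c/d^4$. This grid has polynomially many points.

At each grid point we shift $T$ by at most $\pi/(2\omega)$ to reach an extremum of the Larmor oscillation. This changes $S_\varphi$ by $O(\lambda/\omega)$, because $s\,\partial_sS_\varphi$ is bounded. The Wigner function is $2/\pi$ times the mean displaced parity, so Eq.~\eqref{tail} bounds the integral in Eq.~\eqref{main} by a polynomial in $d$. The systematic error is then at most $\eta\ln N\,{\rm poly}(d)$. A single reading, divided by $N$, has variance at most $2+\sigma_{\rm det}^2/N^2$. Chebyshev's inequality and a union bound therefore control all the sample means at once.

As the estimate we take the state on the range of $\Pi$ whose envelope has the smallest maximal deviation from the sample means. Equation~\eqref{stable} now gives the following guarantee for $0<\varepsilon<1$. If $\Gamma\le\lambda/(576\,d)$ and $\eta\ln N\le\varepsilon/{\rm poly}(d)$, the estimate is within $\varepsilon$ of $\varrho$ in trace norm, with probability at least $0.99$, after
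\begin{equation}
\label{cost}
\frac{{\rm poly}(d)}{\varepsilon^2}\Big(1+\frac{\sigma_{\rm det}^2}{N^2}\Big)\ \text{runs, each of duration}\quad
T=\frac{\ln(Nd)+O(1)}{g\sqrt{2N}} .
\end{equation}
A detector noise of order $N$, far above the projection noise $\sqrt N$, costs only a constant factor. The condition on the temperature involves $g\sqrt N$, so it can be met even when $\Gamma\gg g$.

\section{How fast coherences can be probed}
\label{limit}

We now ask whether better control could shorten $T$. We allow any field ${\bf B}(t)$, any classical force on the cantilever, and any modulation of the coupling whose modulus does not exceed $g$. We write the formulas for constant $g$, since a modulation only lowers the rates in the inequalities. To begin with, take exactly $N$ atoms in an arbitrary product state.

\subsection{Growth of the fluctuations}

Let $({\bf m}(t),\beta(t))$ be the noise-free classical trajectory, including the force, that starts from ${\bf m}=\mean{\hat{\bf L}}/N$ and $\beta=0$. It has $|{\bf m}|\le1$ and does not depend on $\varrho$. We define
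\begin{equation}
\frac{\hat Q+i\hat P}{\sqrt2}=\hat b-\beta(t),\qquad
\hat{\bm\ell}=\frac{\hat{\bf L}-N{\bf m}(t)}{\sqrt N},\qquad
\hat M=\frac{\hat Q^2+\hat P^2+\hat{\bm\ell}^2}{2}\ge\frac12 .
\end{equation}
The Hamiltonian is the sum of $\hat V=2\lambda\hat Q\hat\ell_x$ and a mean-field part. The latter rotates $(\hat Q,\hat P)$ and $\hat{\bm\ell}$ rigidly, and so conserves $\hat M$. Since $\hat{\bf L}^2$ commutes with $\hat V$,
\begin{equation}
\label{J}
i[\hat V,\hat M]=2\lambda\big[\hat Q\,({\bf e}_x\times{\bf m})\cdot\hat{\bm\ell}-\hat P\hat\ell_x\big]\le2\lambda\hat M .
\end{equation}
This is the operator form of Eq.~\eqref{lip}. It follows from $\pm2\hat O\hat O'\le\hat O^2+\hat O'^2$ for commuting observables, and from the orthogonality of ${\bf e}_x$ and ${\bf e}_x\times{\bf m}$.

To treat higher moments, decompose $\hat Q$ and $\hat P$ into ladder operators, and $\hat{\bm\ell}$ into its component along ${\bf m}$ and the two associated ladder operators. If ${\bf m}=0$, any axis will do. Each of these operators shifts $\hat M$ by a constant of modulus at most $1$ and is bounded relative to $\hat M^{1/2}$. Two facts follow. First, the mean of any ordered product of $n$ fluctuation operators is at most $C_n\mean{\hat M^n}^{1/2}$ in modulus. Second, $\hat V$ is a finite sum of terms that are bounded relative to $\lambda\hat M$, each of which shifts $\hat M$ by a constant of modulus at most $2$.

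For numbers $M,M'\ge1/2$ with $|M-M'|\le2$, we have
\[
M'^n-M^n=n(MM')^{(n-1)/2}(M'-M)+O_n(M^{n-2}).
\]
Applying this to each term of $\hat V$ gives
\begin{equation}
\label{Mn}
\mean{i[\hat V,\hat M^n]}\le n\,\mean{\hat M^{\frac{n-1}2}\,i[\hat V,\hat M]\,\hat M^{\frac{n-1}2}}+C_n\lambda\mean{\hat M^{n-1}}.
\end{equation}
In the displaced frame, the bath raises $\hat M$ by one at the rate $\gamma n_{\rm th}(\hat n_b+1)$ and lowers it by one at the rate $\gamma(n_{\rm th}+1)\hat n_b$, where $\hat n_b=(\hat Q^2+\hat P^2-1)/2\le\hat M$. It therefore adds at most $C_n\Gamma\mean{\hat M^{n-1}}$ to the derivative of $\mean{\hat M^n}$. Together with Eqs.~\eqref{J} and \eqref{Mn}, this shows that
$d\mean{\hat M^n}/dt\le2n\lambda\mean{\hat M^n}+C_n\lambda\mean{\hat M^{n-1}}$.
Induction on $n$ yields
\begin{equation}
\label{growth}
\mean{\hat M^n}_t\le C_ne^{2n\lambda t}\mean{\hat M^n}_0\le C_ne^{2n\lambda t}\Tr[\varrho\,(1+\hat b^\dagger\hat b)^n].
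\end{equation}
In the last step we used that $\hat{\bm\ell}$ is initially a normalized sum of independent, bounded and centered terms, so that its moments are bounded uniformly in $N$.

\subsection{The speed limit}

Consider two mechanical states $\varrho$ and $\varrho'$ that agree on all polynomials in $\hat b$ and $\hat b^\dagger$ of degree less than $n$. Let $E_n^2$ be the larger of their two values of $\mean{(1+\hat b^\dagger\hat b)^n}$. The adjoint of Eq.~\eqref{master} acts on the fluctuation operators as
\begin{equation}
\begin{gathered}
\dot{\hat Q}=\omega\hat P-\tfrac\gamma2\hat Q,\qquad
\dot{\hat P}=-\omega\hat Q-\tfrac\gamma2\hat P-2\lambda\hat\ell_x,\\
\dot{\hat{\bm\ell}}=({\bf B}+2\lambda\re v\;{\bf e}_x)\times\hat{\bm\ell}+2\lambda\hat Q\,{\bf e}_x\times{\bf m}+2\lambda h\,\hat Q\,{\bf e}_x\times\hat{\bm\ell}.
\end{gathered}
\end{equation}
The linear part is the linearization of Eq.~\eqref{top}, so its propagator grows at a rate of at most $\lambda$. The only nonlinear term carries the small factor $h$.

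Let $\Delta_j(t)$ be the difference, between the two preparations, of the tensors formed by the means of all ordered products of $j$ fluctuation operators. These products evolve by the Leibniz rule, apart from bath terms that replace a pair of factors by a constant of order $\Gamma$. For $1\le j<n$ we have $\Delta_j(0)=0$, and hence
\begin{equation}
\label{hier}
|\Delta_j(t)|\le C_n\lambda\int_0^tdt'\;e^{j\lambda(t-t')}\big[h\,|\Delta_{j+1}(t')|+|\Delta_{j-2}(t')|\big],
\end{equation}
with $\Delta_0=\Delta_{-1}=0$.

Put $\Lambda_j=h^{j-n}\sup_te^{-n\lambda t}|\Delta_j(t)|$ for $j\le n$. By Eq.~\eqref{growth} these numbers are finite and $\Lambda_n\le C_nE_n$. Equation~\eqref{hier} gives $\Lambda_j\le C_n(\Lambda_{j+1}+h^2\Lambda_{j-2})$ for $j<n$. Iterating from $j=n-1$ downwards, we get $\max_j\Lambda_j\le C_nE_n+C_nh^2\max_j\Lambda_j$. Thus $\Lambda_1\le C_nE_n$ once $N$ exceeds a constant that depends only on $n$. The mean spins per atom differ by at most $h|\Delta_1|$, which leads to our second result,
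\begin{equation}
\label{speed}
\boxed{\;\frac{\big|\mean{\hat{\bf L}(t)}_\varrho-\mean{\hat{\bf L}(t)}_{\varrho'}\big|}{N}\le C_nE_n\left(\frac{e^{\lambda t}}{\sqrt N}\right)^{n}.\;}
\end{equation}
For the remaining values of $N$ the bound holds after enlarging $C_n$, because its left side never exceeds $2$.

By linearity, Eq.~\eqref{speed} extends to all separable atomic states. It also extends to a Poissonian atom number $N'$ of mean $N$. To see this, we may assume $\lambda t\le\ln N$, since the bound is trivial otherwise. For given $N'\ge1$ the mean spins differ by at most $C_nE_nN'^{\,1-n/2}\exp(n\lambda t\sqrt{N'/N})$. We use $\sqrt{N'/N}\le1+(N'-N)/(2N)$ and then the Cauchy-Schwarz inequality. The claim follows because the average of $\exp[n\lambda t(N'-N)/N]$ is at most $C_n$, while that of $N'^{\,2-n}$ over $N'\ge1$ is at most $C_nN^{2-n}$.

The states $(\ket0\pm\ket n)/\sqrt2$ satisfy the hypothesis and differ only by the sign of one coherence. Separating them by a fixed amount in $\mean{\hat{\bf L}}/N$ therefore requires
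\begin{equation}
T\ge\frac{\ln N-O(1)}{g\sqrt{2N}} .
\end{equation}
For fixed $d$ this matches Eq.~\eqref{cost} up to an additive term of order $1/\lambda$. A much better detector helps little with coherences of high order. If $\mean{\hat{\bf L}}/N$ is resolved to $N^{-\nu}$, Eq.~\eqref{speed} still requires $T\ge[(1-2\nu/n)\ln N-O(1)]/(g\sqrt{2N})$.

\section{Conclusion}
\label{conc}

We have shown that the mean spin of a condensate can give the entire quantum state of a magnetically coupled cantilever. One pulse, applied halfway through a state swap, makes the condensate amplify a chosen mechanical quadrature without adding vacuum noise to it. Saturation then converts the distribution of that quadrature into the envelope of the Larmor oscillation. Equation~\eqref{main} controls the error in the full damped model, Eq.~\eqref{inv} recovers the state, and Eq.~\eqref{speed} shows that the duration is optimal to leading order.

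These results are asymptotic. We have not evaluated the absolute constants or optimized the powers of $d$, so they do not certify an accuracy for a particular condensate. The protocol was analyzed for a Poissonian atom number and an instantaneous pulse, and the model omits atom loss, field noise and the quadratic Zeeman shift. The speed limit concerns mean spins of initially unentangled atoms under predetermined controls. Entangled preparations, feedback and single-shot statistics lie outside it, and it remains open how much they can gain when the detector noise is of order $N$.

\end{document}
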